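# Dipole response, undamped modes and expansion of spin-polarized Fermi-Bose mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

The collisionless dynamics of a trapped Fermi gas that overlaps only partly with a Bose condensate is studied without a scaling ansatz or a single-mode approximation. For a small fraction of fermions the dipole response is calculated exactly. The line at the mean-field shifted frequency is found to disappear at a sharp value of the Fermi radius, and the same solution gives the expansion from an elongated trap. Beyond this threshold the fully coupled mixture at zero temperature is shown to have an undamped dipole mode below the fermionic continuum, for repulsion as well as attraction. Its frequency is bounded from both sides and is determined, at any concentration, to first order in the interaction. The results are applied to potassium mixtures.

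## I. INTRODUCTION

Dipole oscillations [1], the expansion after release [2] and shape oscillations [3] have all been used to probe interactions in Fermi-Bose mixtures. Because of the Pauli pressure, the Fermi cloud in such experiments often extends beyond the condensate.

The basic predictions are due to Vichi, Inguscio, Stringari and Tino [4]. They derived the ballistic expansion of the ideal Fermi gas, whose aspect ratio tends to 1. Using the effective potential of [5], they also predicted that for $N_f\ll N_b$ the centre of mass of the fermions oscillates at the frequency

$$\omega_f\sqrt{1-\kappa},\qquad \kappa=\frac{g_{bf}\,m_b\omega_b^2}{g_{bb}\,m_f\omega_f^2}.\tag{1}$$

Here $N_{f,b}$, $m_{f,b}$ and $\omega_{f,b}$ are the atom numbers, masses and trap frequencies, and $g_{bf}$, $g_{bb}$ are the coupling constants. Eq. (1) presupposes that the fermions stay inside the condensate and that the condensate does not move.

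Later analytic work relaxed these conditions by prescribing the form of the motion. Sum rules [6] and moment equations [7] reduce the dipole problem to two coupled oscillators, while the expansion and the shape oscillations have been treated with a scaling ansatz [2,3,8]. The full dipole problem has been solved numerically [9,10]. In particular, Maruyama and Bertsch [10] found beats and damping that the sum rules miss, and traced them to fermions moving inside and outside the condensate. Landau damping has also been analysed in uniform [11] and phase-separated [12] mixtures. For an overlapping trapped mixture we know of no exact dipole strength function, and of no proof that an out-of-phase mode survives Landau damping.

This paper supplies both. In Sect. II we solve the case $N_f\ll N_b$ for any size and temperature of the Fermi cloud, and extend the ballistic law of [4] to a gas released together with the condensate. In Sect. III we include the complete reaction of the condensate. We prove that an undamped mode exists and derive an equation for its frequency with an explicit error bound.

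Several tools are borrowed. The expansion of a Vlasov response in orbital harmonics is standard in nuclear physics [13]. The reduction to a compact operator follows the Birman-Schwinger method of stellar dynamics [14]. The scaling transformation is that of [15]. A discrete mode outside a continuum is also familiar from colliding beams [16].

As in [8], the condensate obeys Thomas-Fermi hydrodynamics and the fermions obey the Vlasov equation. Collisions, thermal bosons and shell effects are ignored, and "exact" always refers to this model.

## II. THE FERMI GAS IN THE FIELD OF THE CONDENSATE

We first take isotropic traps and $N_f\ll N_b$, so that the condensate acts as a fixed potential. We use units $m_f=\omega_f=R_b=1$, where $R_b$ is the radius of the condensate. For $\kappa<1$, $\kappa\neq0$, the fermions feel

$$V_{eff}(r)=\begin{cases}\frac12\nu^2r^2+\frac12\kappa, & r<1,\\[2pt] \frac12 r^2, & r>1,\end{cases}\qquad \nu=\sqrt{1-\kappa}.\tag{2}$$

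Consider an orbit of energy $E$ and angular momentum $L$, and put $w^2=2E-1$. When positive, this is the squared speed at the surface $r=1$. There are three families of orbits:

- For $w^2<\nu^2$ there are ellipses of frequency $\nu$ inside the condensate. They have $w_+^2<L^2\le L_c^2$, where $w_+^2=\max(w^2,0)$ and $L_c=(w^2+\nu^2)/2\nu$.
- For $w^2>1$ there are ellipses of frequency 1 outside it, with $w<L\le E$.
- For $w^2>0$ the orbits with $L<w$ cross the surface.

For a crossing orbit we write $L=w\sin\alpha$ and call $v=w\cos\alpha$ the radial speed at the surface. Let $\xi=re^{i\phi}$ be the position in the orbital plane. An inner arc starting from $\xi=1$ is $\cos\nu t+\nu^{-1}(iL-v)\sin\nu t$, and an outer arc is $\cos t+(iL+v)\sin t$. They return to $|\xi|=1$ after the times

$$t_1=\frac1\nu\,\mathrm{arccot}\frac{w^2-\nu^2}{2\nu v},\qquad t_2=\mathrm{arccot}\frac{1-w^2}{2v},\tag{3}$$

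with $0<\mathrm{arccot}<\pi$. Substituting back gives the angles swept,

$$\phi_1=\pi-\arg(\nu^2+w^2e^{2i\alpha}),\qquad \phi_2=\arg(1+w^2e^{2i\alpha}).\tag{4}$$

In one radial period $\tau=t_1+t_2$ the orbit turns by $\Phi=\phi_1+\phi_2$. Measuring time and angle from a pericentre, we therefore have

$$\xi(t)=\sum_{n=-\infty}^{\infty}c_ne^{i\lambda_nt},\qquad \lambda_n=\frac{\Phi+2\pi n}{\tau}.\tag{5}$$

To find $c_n$, note that $(\dot\xi+i\lambda_n\xi)e^{-i\lambda_nt}$ is continuous and periodic, so its increments over the two arcs are opposite. Its derivative is $(\lambda_n^2-\nu^2)\xi e^{-i\lambda_nt}$ inside and $(\lambda_n^2-1)\xi e^{-i\lambda_nt}$ outside. At $t=\pm t_1/2$ one has $\xi=e^{\pm i\phi_1/2}$ and $\dot\xi=(iL\pm v)\xi$. Hence

$$c_n=\frac{2\kappa}{\tau}\,\frac{(L+\lambda_n)\sin\beta_n-v\cos\beta_n}{(\lambda_n^2-\nu^2)(\lambda_n^2-1)},\qquad \beta_n=\frac{\phi_1-\lambda_nt_1}{2},\tag{6}$$

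understood as a limit where the denominator vanishes.

Let $F(E)$ be the Fermi distribution, and let $i\mathcal L$ be the time derivative along the orbits. The operator $\mathcal L$ is self-adjoint in the scalar product

$$(u_1,u_2)=\int\frac{d\mathbf r\,d\mathbf p}{(2\pi\hbar)^3}\,(-F')\,u_1^*u_2 .$$

For a dipole function $u=\rho(r)\,x/r$, expand $\rho(r)e^{i\phi}$ as in (5), with real coefficients $\rho_n$. The phase-space element is $8\pi^2L\,dL\,dE\,dt$, and the average over the orientation of the orbit gives a factor $1/3$. Thus, for any even function $\varphi$,

$$(u,\varphi(\mathcal L)u)=\frac1{3\pi\hbar^3}\int dE\,(-F')\int L\,dL\;\tau\sum_n\rho_n^2\,\varphi(\lambda_n).\tag{7}$$

This formula does not depend on the special form (2).

Now give the fermions a small velocity $v_0$ along $x$. The initial change of the distribution is $-F'v_0v_x$, so that

$$\frac{\langle v_x\rangle(t)}{v_0}=\frac{(v_x,\cos(\mathcal Lt)\,v_x)}{N_f}\equiv\int dS(\lambda)\cos\lambda t.\tag{8}$$

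This defines the dipole strength $dS$, whose total weight is 1. We evaluate it from (7) with $\rho=r$ and $\varphi=\lambda^2\cos\lambda t$. On an ellipse, $\tau\sum\lambda_n^2c_n^2$ is the integral of the squared speed over half a revolution. It equals $\pi L_c$ inside and $\pi E$ outside. With $\mathcal N=6\hbar^3N_f$ we obtain

$$\frac{\langle v_x\rangle(t)}{v_0}=\frac1{\mathcal N}\int dE\,(-F')\Big[A_{in}\cos\nu t+A_{out}\cos t+\frac2\pi\int_0^wL\,dL\;\tau\sum_n\lambda_n^2c_n^2\cos\lambda_nt\Big],\tag{9}$$

where $A_{in}=L_c(L_c^2-w_+^2)$ and $A_{out}=E(E^2-w^2)$. Each term is present only at energies where its family of orbits exists. Eqs. (3)-(6) and (9) give the complete linear response at any temperature.

The last term of (9) always dies out. Indeed $\tau$ is even in $\alpha$, and (4) gives

$$\frac{d\lambda_n}{d\alpha}\Big|_{\alpha=0}=-\frac{2\kappa w^2}{\tau\,(1+w^2)(\nu^2+w^2)}\neq0 .$$

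Each $\lambda_n$ is then a nonconstant analytic function of $\alpha$. The strength of the crossing orbits is consequently absolutely continuous, and its contribution vanishes for $t\to\infty$ by the Riemann-Lebesgue lemma. Only the lines at $\nu$ and 1 survive.

At $T=0$ only $E=E_F$ contributes. If the cloud lies inside the condensate, the line (1) carries all the strength. Otherwise the cloud has radius $R_f=\sqrt{1+w^2}$, and the two lines have the weights

$$W_\nu=\frac{(\nu^2+w^2)(\nu^2-w^2)^2}{8\nu^3\mathcal N}\,\Theta(\nu-w),\qquad W_1=\frac{(1+w^2)(w^2-1)^2}{8\mathcal N}\,\Theta(w-1).\tag{10}$$

The normalization $\mathcal N=(4/\pi)\int r^2p_F^3\,dr$, with $p_F(r)$ the local Fermi momentum, is elementary:

$$\mathcal N=\frac{(w^2+\nu^2)^3}{\nu^3}\,I\Big(\arctan\frac\nu w\Big)+(1+w^2)^3\Big[\frac18-I\Big(\arctan\frac1w\Big)\Big],\tag{11}$$

where $4\pi I(\vartheta)=\vartheta-\frac14\sin4\vartheta+\frac13\sin^32\vartheta$.

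Eq. (10) shows that *the undamped oscillation at the frequency (1) disappears at $R_f=\sqrt{2-\kappa}\,R_b$*. A line at the bare frequency appears at $R_f=\sqrt2\,R_b$. For repulsive interactions the oscillation is completely damped between these two radii.

As an example we take $^{40}$K with $10^6$ atoms of $^{39}$K. Following [4] we assume $\kappa=1/2$ and a boson scattering length of 80 Bohr radii. We choose $\omega_f=\omega_b=2\pi\times100$ Hz and neglect the mass difference, which gives $\hbar\simeq1/69$ in our units. Then $W_\nu=1$ only for $N_f<2.4\times10^3$, and $W_\nu=0$ for $N_f>1.6\times10^4$. For the value $N_f=10^4$ considered in [4], eq. (11) gives $w^2\simeq0.33$, and the line (1) carries only about 5 percent of the strength.

The same orbits solve the expansion from a cigar-shaped trap, in the limit where the axial frequencies are much smaller than the radial ones. For the rest of this section $\omega_f$ and $\omega_b$ denote the radial frequencies.

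After release the boson density is $b^{-2}n_b(\mathbf r_\perp/b,z)$, with $b=\sqrt{1+\omega_b^2t^2}$ [15]. A fermion inside the condensate obeys $\ddot{\mathbf r}_\perp=\tilde\kappa\,\omega_b^2\,\mathbf r_\perp/b^4$, where $\tilde\kappa=g_{bf}m_b/g_{bb}m_f$, and it moves freely outside. Put $\mathbf r_\perp=b\,\mathbf y$ and $\theta=\arctan\omega_bt$, and denote $d/d\theta$ by a prime. Then $\ddot{\mathbf r}_\perp=\omega_b^2(\mathbf y''+\mathbf y)/b^3$, so that

$$\mathbf y''=-\big[1-\tilde\kappa\,\Theta(R(z)-y)\big]\,\mathbf y,\tag{12}$$

where $R(z)$ is the initial radius of the condensate at height $z$.

Eq. (12) is the static problem (2) with $\tilde\kappa$ in place of $\kappa$. For $\tilde\kappa<1$ its flow $U_\theta$ is given by the arcs above, joined at the times (3). On the time scale of the radial expansion the axial motion is negligible, and Liouville's theorem gives

$$f(\mathbf r_\perp,\mathbf v_\perp,z,v_z,t)=f_0(\mathbf y_0,\omega_b\mathbf y_0',z,v_z),\qquad(\mathbf y_0,\mathbf y_0')=U_{-\theta}\Big(\frac{\mathbf r_\perp}{b},\frac{b\mathbf v_\perp-\dot b\,\mathbf r_\perp}{\omega_b}\Big).\tag{13}$$

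This replaces the ballistic law for any initial distribution $f_0$, and is in general not self-similar.

The final radial velocity of an atom is $\omega_b\,\mathbf y(\pi/2)$. The aspect ratio $R_r=(\langle z^2\rangle/\langle x^2\rangle)^{1/2}$ therefore has the limit

$$R_r^2(\infty)=\frac{\langle v_z^2\rangle}{\omega_b^2\,\langle y_x^2(\pi/2)\rangle},\tag{14}$$

with averages over $f_0$. For $\omega_f=\omega_b$ the equilibrium distribution is invariant under $U_\theta$, so the common scaling of the two clouds noticed in [8] is exact. The virial theorem then reduces (14) to $1-\kappa\langle x^2\Theta(R-r_\perp)\rangle/\langle x^2\rangle$.

## III. COUPLED FERMI-BOSE MIXTURES

We return to isotropic traps, set $T=0$, and drop all smallness assumptions on $N_f/N_b$ and on $g_{bf}\neq0$. The units are as before. The equilibrium densities satisfy

$$g_{bb}n_b+g_{bf}n_f+\tfrac12m_b\omega_b^2r^2=\mu_b\quad(r<1),\qquad \tfrac12p_F^2+V_{eff}=E_F,\tag{15}$$

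with $V_{eff}=r^2/2+g_{bf}n_b$ and $n_f=p_F^3/6\pi^2\hbar^3$. Let $G(r)=p_F/2\pi^2\hbar^3$ be the local density of states, and let $M_{f,b}=m_{f,b}N_{f,b}$. We make two assumptions on the equilibrium.

(i) The gases are mixed and stable. The densities are continuous, $n_f>0$ for $r\le1$, and $n_b$ is positive for $r<1$ and vanishes linearly at $r=1$. The stability condition of [17] holds:

$$a\equiv\max_{r\le1}\,g_{bf}^2\,G(r)/g_{bb}<1 .$$

(ii) The Fermi cloud is the larger one. The function $\Lambda(r)=rp_F(r)$ has a positive derivative on $[0,1]$, and $\Phi<2\pi$ on the orbits of energy $E_F$.

For the potential (2), condition (ii) is just $w>\nu$, the regime in which the line (1) has disappeared. In general it holds whenever $r^{3/2}n_f$ is nondecreasing inside the condensate. In that case $d\ln\Lambda/d\ln r\ge1/2$, so that

$$\phi_1=2\int\frac{L\,dr}{r\sqrt{\Lambda^2-L^2}}\le2\pi-4\alpha,$$

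while $\phi_2\le2\alpha$ by (4), and $\Phi=\pi$ at $\alpha=0$.

Let $\lambda_m$ be the infimum of the orbital frequencies $|\lambda_n|$ at the Fermi energy, that is, the lower edge of the dipole continuum. Our main result is that *under (i) and (ii) the linearized equations of the mixture have an undamped dipole mode, whose frequency satisfies*

$$0<\omega_*<\lambda_m<\omega_f.\tag{16}$$

We first locate the edge. By (i) and the implicit function theorem, $V_{eff}$ is analytic in $r^2$ for $r\le1$. Put $w=p_F(1)$ and redefine $\nu^2=V_{eff}'(1^-)$. This number may be negative, but it differs from 1 by (i), and $w^2-\nu^2=w\Lambda'(1)>0$ by (ii).

Every orbit on the Fermi surface either crosses the surface of the condensate or is an outer ellipse. The expressions (3) and (4) for $t_2$ and $\phi_2$ still hold. The quantities $t_1$ and $\phi_1$ are smooth in $\alpha$. At grazing incidence the radial acceleration inside is $w^2-\nu^2$, which gives

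$$t_1=\frac{2v}{w^2-\nu^2}+O(v^2),\qquad \phi_1=wt_1+O(v^2).$$

Since $0<\Phi<2\pi$, the lowest frequencies of an orbit are $\Phi/\tau$ and $(2\pi-\Phi)/\tau$. Under continuation to negative $\alpha$, $\tau$ is even and $\Phi(-\alpha)=2\pi-\Phi(\alpha)$. Both frequencies are thus values of a single smooth positive function $\lambda(\alpha)=\Phi/\tau$ on $|\alpha|<\pi/2$. At the ends of this interval there are three cases.

- If $w>1$, then $\lambda=1+(\pm w-1)\Delta/\pi+O(v^2)$ for $\alpha\to\pm\pi/2$, where $\Delta=2v[(w^2-\nu^2)^{-1}-(w^2-1)^{-1}]\neq0$. The two corrections have opposite signs.
- If $w=1$, then $\lambda=1-2v/\pi+O(v^2)$ at the upper end and $\lambda\to3$ at the lower end.
- If $w<1$, the orbit stays within $O(v^2)$ of the surface and $\tau$ vanishes linearly in $v$. At the upper end $\lambda$ is the time average of $L/r^2$, so $\lambda=w+O(v^2)$. At the lower end $\lambda\to\infty$.

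In every case $0<\lambda_m<1$. The value $\lambda_m$ is attained at an interior point, unless $w<1$ and $\lambda_m=w$.

Consider now a fluctuation $u(\mathbf r)e^{-i\omega t}$ of the boson density, with $u=\rho(r)x/r$ and $0\le\omega<\lambda_m$. Angular brackets with two entries denote the ordinary scalar product in space. The Vlasov equation gives $\delta f=g_{bf}F'\mathcal L(\mathcal L-\omega)^{-1}u$. Only the part even in the velocity contributes to the density, so that $\delta n_f=-g_{bf}\Pi u$, with

$$\langle u,\Pi u\rangle=\Big(u,\frac{\mathcal L^2}{\mathcal L^2-\omega^2}\,u\Big)\equiv\langle u,Gu\rangle+\omega^2\langle u,Pu\rangle.\tag{17}$$

The hydrodynamic equations give $g_{bb}u+g_{bf}\delta n_f=\omega^2Ku$, where $K=m_b(-\nabla\cdot n_b\nabla)^{-1}$. The normal modes are therefore the solutions, in the ball $r<1$, of

$$Q_\omega u=0,\qquad Q_\omega=g_{bb}-\omega^2K-g_{bf}^2\Pi=Q_0-\omega^2(K+g_{bf}^2P).\tag{18}$$

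By (i), $Q_0\ge(1-a)g_{bb}>0$.

Both $K$ and $P$ are positive and compact. For $K$, let $\gamma>0$ be the largest number such that $n_b\ge\gamma\,m_b\omega_b^2(1-r^2)/2g_{bb}$. Then $K\le K_0/\gamma$, where $K_0$ belongs to a pure condensate of the same radius. In the dipole sector $g_{bb}K_0^{-1}$ has the discrete spectrum $(2j^2+5j+1)\omega_b^2$, $j=0,1,\dots$, and its lowest eigenfunction is $x$ [18]. Hence $K$ is compact, and

$$\langle\sigma,K\sigma\rangle\le\frac{g_{bb}}{8\gamma\omega_b^2}\,\langle\sigma,\sigma\rangle\qquad\text{if }\langle x,\sigma\rangle=0.\tag{19}$$

For $P$ we use (7). Since $\tau$ is bounded, the harmonics with $|n|>n_0$ contribute an operator of norm $O(n_0^{-2})$. It remains to show that each map

$$\rho\mapsto\rho_n(L)=\frac2\tau\int\rho(r)\cos(\phi-\lambda_nt)\,\frac{dr}{|\dot r|}\tag{20}$$

is compact from $L^2(r^2dr)$ to $L^2(\tau L\,dL)$. Split the integral at $|\dot r|=\eta$. The part with $|\dot r|<\eta$ involves at most a fraction $\eta/p_F$ of each local Fermi sphere, so its squared norm is $O(\eta)$. The other part has squared Hilbert-Schmidt norm at most

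$$\int\frac{4L\,dL}{\tau}\int_{|\dot r|>\eta}\frac{dr}{r^2\dot r^2}\le\frac2\eta\int_0^w\frac{\phi_1}{\tau}\,dL<\infty .$$

Letting $\eta\to0$ proves compactness.

Next we show that $\langle u,\Pi u\rangle/\langle u,u\rangle$ can be made arbitrarily large as $\omega\to\lambda_m$.

Suppose first that $\lambda(\alpha_0)=\lambda_m$ at an interior point, so that $\lambda-\lambda_m\le C(\alpha-\alpha_0)^2$. Choose a continuous $\rho\ge0$ supported in a thin shell where the cosine in (20), for the minimizing orbit and harmonic, has a fixed sign. That coefficient is then nonzero for neighbouring orbits. At $\omega=\lambda_m$, eq. (7) is bounded below by a multiple of $\int|\sin\alpha|\,(\alpha-\alpha_0)^{-2}d\alpha$. This integral diverges, even if $\alpha_0=0$.

In the remaining case $\lambda_m=w<1$, take $\rho=1$ in the layer $1-\delta<r<1$ and zero elsewhere. For a suitable constant $c$, the inner arcs with $v<c\sqrt\delta$ lie in this layer, and on them $\rho_0\simeq t_1/\tau$ is bounded away from zero. We also have $|L\,dL|=v\,dv$, $\tau\propto v$ and $\lambda-w=O(v^2)$. At $\omega=\lambda_m$ the form (17) is thus at least of order $\sqrt\delta$, whereas $\langle u,u\rangle=O(\delta)$. The ratio is unbounded as $\delta\to0$.

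It follows that the compact positive operator $\omega^2Q_0^{-1/2}(K+g_{bf}^2P)Q_0^{-1/2}$ has a largest eigenvalue which grows continuously from 0 to $\infty$ on $0\le\omega<\lambda_m$. It equals 1 at a unique frequency $\omega_*$. There eq. (18) has a nonzero solution and $Q_{\omega_*}\ge0$, while $Q_\omega>0$ for $\omega<\omega_*$. This proves (16).

If $\omega_b$ lies well below the continuum, the existence of an undamped mode is no surprise, since the condensate's own oscillation is of this kind [10]. The result is most informative for $\omega_b=\omega_f$. The total centre of mass can then oscillate only at the trap frequency, so it is at rest in the mode (16). The mode is therefore out of phase, and it lies below the trap frequency even for attractive interactions.

To determine $\omega_*$, consider the rigid displacement $u_0=-\partial_xn_b$. One has $Ku_0=m_bx$, and (15) gives $g_{bb}u_0=m_b\omega_b^2x+g_{bf}\partial_xn_f$. Newton's law reads $\mathcal L^2x=\partial_xV_{eff}$, so $g_{bf}u_0=(1-\mathcal L^2)x$. Inserting this in (17), and using $\partial_xn_f=-G\,\partial_xV_{eff}$, we get $g_{bf}\Pi u_0=\partial_xn_f+(1-\omega^2)\Pi x$. Therefore

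$$Q_\omega u_0=m_b(\omega_b^2-\omega^2)\,x-g_{bf}(1-\omega^2)\,\Pi x,\tag{21}$$

$$D(\omega)\equiv\langle u_0,Q_\omega u_0\rangle=M_b(\omega_b^2-\omega^2)+M_f(1-\omega^2)-M_f(1-\omega^2)^2\chi(\omega).\tag{22}$$

Here $\chi=\langle x,\Pi x\rangle/N_f=\int dS(\lambda)/(\lambda^2-\omega^2)$, and $dS$ is the strength (8) in the equilibrium potential. Any zero of $D$ in $(0,\lambda_m)$ is an upper bound on $\omega_*$.

The deformation of the condensate is controlled by the parameter

$$\epsilon=\frac{a}{(1-\omega^2/\lambda_m^2)\,(1-\omega^2/8\gamma\omega_b^2)} .$$

Suppose that $0<\epsilon<1$ at $\omega=\omega_*$. Write the mode as $u=Xu_0+\sigma$ with $\langle x,\sigma\rangle=0$, and put

$$Y^2=g_{bf}^2\langle\sigma,\Pi\sigma\rangle,\qquad Z^2=M_f(1-\omega^2)^2\chi .$$

From (19) and $\Pi\le G/(1-\omega^2/\lambda_m^2)$ we find that $\langle\sigma,Q_\omega\sigma\rangle$ is positive for $\sigma\neq0$ and is at least $(\epsilon^{-1}-1)Y^2$. In particular $X\neq0$, so the mode displaces the centre of mass of the condensate. Eq. (21) and the Schwarz inequality for $\Pi$ give $|\langle\sigma,Q_\omega u_0\rangle|\le YZ$. Thus

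$$0=\langle u,Q_\omega u\rangle\ge X^2D-2|X|YZ+(\epsilon^{-1}-1)Y^2\ge X^2\Big(D-\frac{\epsilon Z^2}{1-\epsilon}\Big).$$

Since also $D(\omega_*)\ge0$, the exact frequency obeys, in ordinary units,

$$M_b(\omega_b^2-\omega_*^2)+M_f(\omega_f^2-\omega_*^2)=(1+\zeta)\,M_f(\omega_f^2-\omega_*^2)^2\int\frac{dS(\lambda)}{\lambda^2-\omega_*^2},\qquad0\le\zeta\le\frac{\epsilon}{1-\epsilon}.\tag{23}$$

The two-oscillator equation of the sum-rule and moment methods [6,7] follows from (23) if one sets $\zeta=0$ and replaces $dS$ by a single line with the same mean value of $\lambda^2$.

That replacement misses $\omega_*$ already at first order in the interaction. Let $\omega_b=\omega_f$ and let $\kappa\to0$ at fixed $N_f$, $N_b$ and $g_{bb}$. Assume that the noninteracting clouds have $E=R_f^2/2R_b^2>1$, so that (i) and (ii) hold for small $\kappa$. The potential and its derivatives agree with (2) up to $O(\kappa^2)$.

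We let $L=w\sin\alpha$ run over $(-w,w)$ and put $\psi=\arctan[v/(E-1)]$, with $v=\sqrt{2E-1-L^2}$. Expanding (3) and (4) gives

$$\tau=\pi+\frac\kappa2\Big(\psi-\frac{vE}{E^2-L^2}\Big),\qquad\Phi=\pi-\frac\kappa2\,\frac{vL}{E^2-L^2},$$

with errors $O(\kappa^2)$ uniform in $\alpha$. Hence

$$\lambda^2=1-\kappa h(L)+O(\kappa^2),\qquad h(L)=\frac1\pi\Big(\arctan\frac v{E-1}-\frac v{E+L}\Big).\tag{24}$$

To lowest order the orbits are ellipses, with squared amplitude $(E+L)/2$ on this branch. Its strength is therefore $|L|(E+L)\,dL/E^3$, and the higher harmonics have total weight $O(\kappa)$. Writing $\omega^2=1-\kappa s$, we obtain $(1-\omega^2)\chi=1+\Psi+O(\kappa)$, where

$$\Psi=\frac1{E^3}\int_{-w}^{w}|L|\,(E+L)\,\frac{h(L)}{s-h(L)}\,dL.\tag{25}$$

The function $h$ vanishes at $L=\pm w$. It is positive near $w$ and negative near $-w$, so its extrema $h_{min}<0<h_{max}$ are attained at interior points. The error term above is uniform for $1/s$ in compact subsets of $(1/h_{min},1/h_{max})$. On this interval $\Psi$ is a strictly convex function of $1/s$, which vanishes at 0 and tends to $+\infty$ at both ends. The equation $\Psi=M_b/M_f$ thus has exactly one root with $s>h_{max}$ and one with $s<h_{min}$, and both are simple.

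Take the root with $\kappa s>0$. Near it $D$ has a zero, which lies below $\lambda_m$ by an amount of order $|\kappa|$. The frequency $\omega_*$ is not above this zero, and $a=O(\kappa^2)$, so $\epsilon=O(\kappa)$. Eq. (23) then forces $\Psi=M_b/M_f+O(\kappa)$ at $\omega_*$. We conclude that

$$\omega_*^2=\omega_f^2\,\big[1-\kappa s+O(\kappa^2)\big],\qquad\Psi(s)=\frac{M_b}{M_f},\qquad\kappa s>0,\tag{26}$$

for every ratio of the total masses.

The single-line approximation gives instead $s=(1+M_f/M_b)\,\bar h$, where the mean of $h$ over the strength is

$$\bar h=\frac2\pi\Big(\vartheta-\frac14\sin4\vartheta-\frac13\sin^32\vartheta\Big),\qquad\sin\vartheta=\frac{R_b}{R_f}.$$

For the second potassium mixture of [4], with $N_f=N_b=10^6$ and the trap of Sect. II, one has $E\simeq2.64$ and $a\simeq0.01$. The single-line value is $s\simeq0.059$. The root of (26) for repulsion satisfies $s>h_{max}\ge h(1.4)\simeq0.118$. The first-order shift of the undamped mode is therefore at least about twice the sum-rule estimate.

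In conclusion, the mean-field frequency (1) describes the whole dipole motion only for a fully immersed Fermi cloud. For larger clouds its strength passes, according to (10), into a continuum produced by the orbits that cross the surface of the condensate. The reaction of the condensate then restores an undamped mode below this continuum, with frequency given by (23) and (26). The existence proof is restricted to zero temperature, isotropic traps and equilibria satisfying (i) and (ii). The lifetime of the mode at finite temperature and in deformed traps remains to be determined.
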